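\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}

\title[Stability of a Spatial Stochastic Network]
{A Short Proof of the Stability of a Spatial Stochastic Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Positive particles settle at random places of a compact space, and each negative
particle removes a nearby positive one if it finds any. Robert proved that, on a
homogeneous space, this system has a unique finite equilibrium and converges to it as
soon as negative particles are the more frequent. An elementary proof of this theorem
is given. It rests on one inequality, obtained by restarting the system from the empty
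state, which shows that a region that is empty with probability bounded away from zero
contains a tight number of points. Infinite configurations, ergodic theory and Lyapunov
functions are not needed. The local greedy, random and one-sided policies are handled
together, and the convergence holds in total variation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secintro}

This note deals with the following model of Robert~\cite{Robert}. Particles fall one
after another on a compact metric space $(H,d)$, at independent locations with common
distribution $\mu$. Independently of everything else, each of them is positive with
probability $p$ and negative with probability $q=1-p$.
\begin{itemize}
\item A positive particle is added to the configuration at the place where it falls.
\item A negative particle falling at $x$ removes one point of the configuration if some
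point is within its reach, and then leaves.
\end{itemize}
Three rules for the removal are considered in~\cite{Robert}, ties being broken
uniformly at random among locations.
\begin{enumerate}
\item {\em Local Greedy (LG).} A nearest point $y$ with $d(x,y)<1$ is removed.
\item {\em Local Random (LR).} A point is removed at one of the occupied locations $y$
with $d(x,y)<1$, chosen at random.
\item {\em Local One-Sided (LO).} A nearest point $y$ with $d(x,y)<1$ and $y\geq x$ is
removed.
\end{enumerate}

\subsection*{Stability Property}
One expects the system to have a unique equilibrium with finitely many points when
$p<1/2$, and to converge to it from every finite initial state. The difficulty is that
the number of points may have a positive drift even when it is large: if the points are
clustered, most negative particles find nothing to remove.

The main result of~\cite{Robert} is that this stability property holds when $H$ is
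homogeneous and $\mu$ is uniform. It consists of Theorem~3 of that paper (existence and
pathwise uniqueness of a finite stationary solution), together with Proposition~2 and
Corollary~1 (convergence, and uniqueness of the invariant distribution). All three
statements are contained in Theorem~\ref{main} below.

\subsection*{Earlier Proofs}
For the LG policy on the circle, stability was conjectured by Anantharam, see
Foss~\cite[Section~3.2]{Foss}. Two proofs are known to us.

Robert~\cite{Robert} uses the backward construction of Loynes~\cite{Loynes}, whose limit
is a priori an infinite point measure. The removal rules must therefore be extended to
configurations with accumulation points, and shown to pass to the limit. Symmetry and
ergodicity then show that the limit is finite. Uniqueness comes from a rate conservation
identity, and convergence from a further argument.

Leskel\"a and Unger~\cite{LU} treat the LG policy on the circle. They construct a
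quadratic Lyapunov functional, bound its drift by a one-dimensional interpolation
inequality, and apply the ergodic theorems for Harris chains. They also allow general
times between negative particles, and they obtain geometric ergodicity.

\subsection*{The Restart Argument}
Let $N_n$ be the state at time $n$ of the system started empty, and let $B\subset H$.
For $B$ to be empty at time $n+L$, two independent things must happen. There must be at
most $L$ points in $B$ at time $n$, and $B$ must be empty at time $n+L$ in the system
{\em restarted} empty at time $n$. With $a_n=\P(N_n(B)=0)$, this reads
\[
\P(N_n(B)\leq L)\;\geq\; a_{n+L}/a_L.
\]
The sequence $(a_n)$ is non-increasing. If its limit is positive, the right-hand side
tends to $1$ as $L\to\infty$, uniformly in $n$, and $(N_n(B))$ is tight. On a
homogeneous space, counting births and deaths gives $a_n\geq 1-p/q$ when $B$ is the
region within reach of a negative particle.

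Tightness is thus known before any limit is taken. The backward sequence is then
eventually constant, so that no infinite configuration and no continuity property of the
policy is involved. Uniqueness and convergence both follow from the existence of a time
at which all initial states of bounded size have been emptied.

Three ingredients come from~\cite{Robert} and are proved again here: monotonicity, the
count of births and deaths, and the use of a run of negative particles to empty the
system. The backward construction is that of~\cite{Loynes}, and the emptying times play
the role of renovating events, see Borovkov and Foss~\cite{BF}. The restart inequality
is in the spirit of familiar submultiplicativity arguments, but we have not seen it used
for this model.

\subsection*{Outline of the Paper}
Section~\ref{secevol} sets up the recursion. Section~\ref{secequi} gives a stability
criterion on an arbitrary space, and Section~\ref{sechom} checks it on homogeneous
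spaces, which completes the proof. Section~\ref{seccomp}, which is not needed for the
main theorem, applies the criterion to an interval and bounds the tail of the number of
points. The results of~\cite{Robert} on infinite configurations, and on the LR policy in
general spaces, are not revisited.

\section{Evolution Equations}\label{secevol}

\subsection{Configurations and Policies}
A configuration is a finite sum of Dirac masses on $H$. The set of configurations is
$\M(H)$, the empty one is $0$, and $|M|=M(H)$. One writes $P\ll Q$ when $Q-P\in\M(H)$.

A policy is given by a Borel {\em cost} $c:H\times H\to[0,+\infty]$. The {\em range} of
a negative particle at $x$ is $R(x)=\{y:c(x,y)<+\infty\}$. The particle removes a point
of least cost in its range, if there is one. For LG and LO the cost of an admissible
pair $(x,y)$ is $d(x,y)$, for LR it is $0$, and all other pairs have infinite cost.

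\subsection{Probabilistic Model}
The $n$th particle, $n\in\Z$, is described by $\xi_n=(I_n,X_n,V_n)$, where $I_n$ is its
sign, $X_n$ its location, and $V_n=(V_{n,j})_{j\geq1}$ a sequence of uniform variables
on $[0,1]$ used to break ties. All these variables are independent, $\P(I_n=+)=p$, and
$X_n$ has distribution $\mu$. The probability space carries an invertible measure
preserving shift $\theta$ with $\xi_n\circ\theta=\xi_{n+1}$.

The random choices, left informal in~\cite{Robert}, are made as follows. At time $n$ a
location $z$ gets the label $V_{n,j}$, where $j\geq1$ is the least integer with
$X_{n-j}=z$. Among locations of equal cost, the one with the smallest label is
preferred. Distinct locations get fresh independent labels, so that the choice is
uniform.\footnote{A location with no such $j$ can only come from the initial state, and
the proofs work whatever distinct labels such locations get. For definiteness, use a
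fixed Borel injection of $H$ into $(1,2)$, except for the finitely many points of a
prescribed initial state, which get additional independent uniform labels.}

Let $\Phi_n(M)$ be the configuration obtained from $M$ when the $n$th particle arrives.
For $k\leq n$, put
\[
\Phi_{k,n}=\Phi_n\circ\cdots\circ\Phi_{k+1},\qquad
N_{k,n}=\Phi_{k,n}(0),\qquad N_n=N_{0,n},
\]
where $\Phi_{n,n}$ is the identity. The system started empty at time $k$ is in state
$N_{k,n}$ at time $n$. This variable is a function of $\xi_{k+1},\ldots,\xi_n$ only, and
$N_{k,n}=N_{n-k}\circ\theta^k$. The {\em stationary equation} of~\cite{Robert} is
\begin{equation}\label{stat}
N\circ\theta=\Phi_1(N)\quad\text{almost surely.}
\end{equation}

\begin{defi}\label{defstable}
The system is {\em stable} if the following two properties hold.
\begin{enumerate}
\item[a)] Equation~\eqref{stat} has a solution $N$ with values in $\M(H)$ which is a
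function of $(\xi_n,n\leq0)$, and every solution with values in $\M(H)$ is almost surely
equal to $N$.
\item[b)] For every $M_0\in\M(H)$, almost surely $\Phi_{0,n}(M_0)=N\circ\theta^n$ for
all large $n$.
\end{enumerate}
\end{defi}
By a), the distribution of $N$ is invariant for the Markov chain of configurations. By
b), the chain converges to it in total variation from every initial state. It is
therefore the only invariant distribution on $\M(H)$.

\subsection{Monotonicity}
\begin{lemma}[Monotonicity]\label{mono}
If $P\ll Q$, then
\[
\Phi_n(P)\ll\Phi_n(Q)\quad\text{and}\quad|\Phi_n(Q)|-|\Phi_n(P)|\leq|Q|-|P|.
\]
\end{lemma}
\begin{proof}
This is clear if $I_n=+$, or if $Q$ has no point in $R(X_n)$. Otherwise $Q$ loses a
point, at $z$ say, and $P$ loses at most one, which gives the second relation. If $P$
has a point at $z$, then $z$ is also the preferred location in $P$, and both
configurations lose $\delta_z$. If not, $\Phi_n(P)\ll P\ll Q-\delta_z$.
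\end{proof}
By iteration, for $k\leq n$ and $M\in\M(H)$,
\begin{equation}\label{sandwich}
N_{k,n}\ll\Phi_{k,n}(M)\quad\text{and}\quad|\Phi_{k,n}(M)|\leq|N_{k,n}|+|M|.
\end{equation}
In particular, an earlier start gives a larger configuration:
\begin{equation}\label{earlier}
N_{k,n}\ll N_{j,n}\quad\text{for } j\leq k\leq n.
\end{equation}
Since $N_{1,n+1}$ has the distribution of $N_n$, the sequence $(N_n)$ is stochastically
non-decreasing. For a Borel set $B$, one can thus define
\[
a_n(B)=\P(N_n(B)=0),\qquad a(B)=\lim_{n\to+\infty}\downarrow a_n(B).
\]

\section{Existence and Uniqueness of an Equilibrium}\label{secequi}

No symmetry is assumed in this section. The following lemma is the key step.

\begin{lemma}[Restart]\label{restart}
If $a(B)>0$, then the sequence $(N_n(B))$ is tight.
\end{lemma}
\begin{proof}
Suppose that $N_{n+L}(B)=0$. Then $N_n(B)\leq L$, because at most one point is removed
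at each step, and $N_{n,n+L}(B)=0$, by~\eqref{earlier}. The first of these two events
depends on $\xi_1,\ldots,\xi_n$ and the second on $\xi_{n+1},\ldots,\xi_{n+L}$. Hence
\[
a(B)\leq a_{n+L}(B)\leq\P(N_n(B)\leq L)\,a_L(B),
\]
and $\inf_n\P(N_n(B)\leq L)\geq a(B)/a_L(B)$, which tends to $1$ as $L\to+\infty$.
\end{proof}

The next condition says that a few negative particles can reach the whole space.
\begin{enumerate}
\item[(C)] There are Borel sets $C_1,\ldots,C_m$ of positive $\mu$-measure such that\\
$R(x_1)\cup\cdots\cup R(x_m)=H$ whenever $x_i\in C_i$ for all $i$.
\end{enumerate}

\begin{lemma}[Common Emptying Times]\label{empty}
Assume that {\rm(C)} holds and that $(|N_n|)$ is tight. Then, almost surely, for every
$\ell$ there is a time $\tau$ such that $\Phi_{0,\tau}(M)=0$ for all $M$ with
$|M|\leq\ell$.
\end{lemma}
\begin{proof}
Call {\em sweep} a block of $m$ consecutive negative particles, the $i$th of which falls
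in $C_i$. A given block is a sweep with probability
$\sigma=q^m\mu(C_1)\cdots\mu(C_m)>0$. By (C), a sweep removes at least one point from
any non-empty configuration. Thus $j$ consecutive sweeps empty every configuration with
at most $j$ points.

Fix $k$ and $\ell$, and let $j=k+\ell$. Whenever $|N_n|\leq k$ and no trial is under
way, start a trial, which consists of the next $jm$ particles and succeeds if they form
$j$ sweeps. Trials start at stopping times, so the probability that the first $i$ trials
take place and fail is at most $(1-\sigma^j)^i$. Consequently, almost surely on the
event $E_k=\{|N_n|\leq k\text{ infinitely often}\}$, some trial succeeds. If it starts
at time $n$, then~\eqref{sandwich} gives $|\Phi_{0,n}(M)|\leq j$ for all $M$ with
$|M|\leq\ell$, and $\tau=n+jm$ has the required property. Finally,
$\P(E_k)\geq\inf_n\P(|N_n|\leq k)$, which tends to $1$ as $k\to+\infty$.
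\end{proof}

\begin{theorem}[Stability Criterion]\label{crit}
If {\rm(C)} holds and $H$ is covered by finitely many Borel sets $B$ with $a(B)>0$, then
the system is stable.
\end{theorem}
\begin{proof}
By Lemma~\ref{restart}, $(|N_n|)$ is tight.

\smallskip\noindent{\em Existence.}
The sequence $(N_{-n,0})$ is non-decreasing by~\eqref{earlier}, and $N_{-n,0}$ has the
distribution of $N_n$. Its masses are non-decreasing and tight, hence almost surely
bounded. The sequence is therefore eventually equal to some $N\in\M(H)$, which is a
function of $(\xi_n,n\leq0)$. Taking $n$ large in the identity
$N_{-n-1,0}\circ\theta=\Phi_1(N_{-n,0})$ gives~\eqref{stat}, and so
$N\circ\theta^n=\Phi_{0,n}(N)$ for all $n\geq0$.

\smallskip\noindent{\em Convergence and uniqueness.}
Let $M$ be any random element of $\M(H)$. By Lemma~\ref{empty}, the trajectories
starting from $M$ and from $N$ are almost surely both empty at some common time, after
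which they agree. Thus $\Phi_{0,n}(M)=N\circ\theta^n$ for all large $n$, which gives b).
If moreover $M$ solves~\eqref{stat}, then $\Phi_{0,n}(M)=M\circ\theta^n$, and
\[
\P(M\neq N)=\P(M\circ\theta^n\neq N\circ\theta^n)\longrightarrow0
\quad\text{as }n\to+\infty.\qedhere
\]
\end{proof}

\section{Homogeneous State Spaces}\label{sechom}

The model is called {\em homogeneous} if
\begin{itemize}
\item[{\em i})] some group $G$ of homeomorphisms acts transitively on $H$, preserves
$\mu$, and satisfies $c(gx,gy)=c(x,y)$ for all $g\in G$ and $x,y\in H$;
\item[{\em ii})] the set $\{(x,y):c(x,y)<+\infty\}$ has non-empty interior.
\end{itemize}
The LG and LR policies are homogeneous on every compact group with a left-invariant
metric and its Haar measure, which is the setting of~\cite[Section~4]{Robert}. They are
also homogeneous on spheres, with $G$ the group of rotations. For the LO policy the
relation $y\geq x$ has to be invariant, here as in~\cite{Robert}. On a $d$-dimensional
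torus, for instance, $R(x)$ is the image of $x+\{v\in\R_+^d:\|v\|<1\}$, and both
conditions hold.

\begin{theorem}[Stability on Homogeneous Spaces]\label{main}
A homogeneous model with $p<1/2$ is stable.
\end{theorem}
\begin{proof}
By {\em ii}), there are non-empty open sets $C$ and $D$ such that $c$ is finite on
$C\times D$. By transitivity and compactness, finitely many translates of $C$ cover $H$,
so that $\mu(C)>0$. In the same way, $H=g_1D\cup\cdots\cup g_mD$ for some $g_i\in G$.
Since $g_iD\subset R(x)$ for every $x\in g_iC$, Condition~(C) holds with $C_i=g_iC$. In
particular, finitely many ranges cover $H$. By Theorem~\ref{crit}, it remains to show
that $a(R(x))>0$ for every $x$.

Replacing every $X_k$ by $gX_k$ leaves the distribution of the input unchanged and
replaces $N_n$ by its image under $g$. As $gR(x)=R(gx)$, the number $a_n=a_n(R(x))$ does
not depend on $x$. Since $(I_{n+1},X_{n+1})$ is independent of $N_n$, a point is added
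at step $n+1$ with probability $p$, and a point is removed with probability $q(1-a_n)$.
The sequence $(N_n)$ being stochastically non-decreasing,
\[
0\leq\E|N_{n+1}|-\E|N_n|=p-q(1-a_n).
\]
Hence $a(R(x))\geq1-p/q>0$.
\end{proof}

\section{Two Complements}\label{seccomp}

\subsection{The Case of an Interval}
The LG policy on $[0,T]$ is studied in~\cite[Section~5]{Robert}, for uniform and
piecewise constant densities, by an analysis of the possible accumulation points.
Theorem~\ref{crit} gives a direct route. Births and deaths are now weighted by a tent
function, and the estimate by the trapezoidal rule is adapted
from~\cite[Section~3.3]{LU}.

\begin{prop}[Stability on an Interval]
Let $H=[0,T]$, and let $\mu$ have a density $h$ whose one-sided limits exist and are
finite and positive at every point of $H$. If $p<1/2$, the LG policy is stable.
\end{prop}
\begin{proof}
A partition of $H$ into intervals of length less than $1$ gives (C). By compactness, it
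is enough to find for each $y\in H$ some $\eps>0$ such that $a(B)>0$, where
$B=H\cap(y-\eps,y+\eps)$.

Fix $\kappa\in(p/q,1)$. Choose $r\in(0,1)$ so that each of the intervals $(y-r,y)$ and
$(y,y+r)$ is either disjoint from $H$, or contained in $H$ with $\inf h\geq\kappa\sup h$
on it. Then choose $\eps>0$ so that $\gamma=\kappa(1-4\eps/r)>p/q$. Put
$f(x)=(r-|x-y|)^+$. Let $f_M(x)$ be the value of $f$ at the point removed from $M$ by a
negative particle at $x$, and $0$ if no point is removed. Ties occur for finitely many
$x$ only and can be ignored. We claim that
\begin{equation}\label{tent}
\int f_M\,d\mu\geq\gamma\int f\,d\mu\quad\text{whenever }M(B)>0.
\end{equation}

Let $z\in B$ be a point of $M$, $s=r-\eps$ and $g(x)=(s-|x-z|)^+$, so that $g\leq f$.
Suppose that $J=(y,y+r)$ lies in $H$. Let $z=z_0<\cdots<z_k$ be the occupied locations
in $[z,z+s)$, and put $z_{k+1}=z+s$. Then $f_M\geq g(z_i)$ on the left half of
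$(z_i,z_{i+1})$, and $f_M\geq g(z_{i+1})$ on its right half; for $i=k$ the latter holds
because $g(z_{k+1})=0$. The trapezoidal rule is exact for $g$ on $[z,z+s]$, so the
integral of $f_M$ over this interval is at least $s^2/2$. The part of $[z,z+s]$ outside
$J$ has length at most $\eps$, and $f_M\leq r$. Therefore
\[
\int_Jf_M(x)\,dx\geq\frac{s^2}{2}-r\eps\geq\Bigl(1-\frac{4\eps}{r}\Bigr)\int_Jf(x)\,dx,
\]
and $\int_Jf_M\,d\mu\geq\gamma\int_Jf\,d\mu$ by the choice of $r$. The interval
$(y-r,y)$ is treated symmetrically, and~\eqref{tent} follows.

As in the proof of Theorem~\ref{main},
\[
0\leq\E\int f\,dN_{n+1}-\E\int f\,dN_n=p\int f\,d\mu-q\,\E\int f_{N_n}\,d\mu.
\]
With~\eqref{tent}, this gives $1-a_n(B)\leq p/(q\gamma)<1$ for all $n$.
\end{proof}

\subsection{The Number of Points at Equilibrium}
A second restart, this time in the past, shows that $|N|$ has an exponential tail. For
the LG policy on the circle this was proved in~\cite{LU}.

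\begin{prop}[Geometric Tail]
Under the assumptions of Theorem~\ref{crit}, the probability $u=\P(N=0)$ is positive,
and $\P(|N|\geq k)\leq(1-u)^k$ for all $k\geq1$.
\end{prop}
\begin{proof}
By Lemma~\ref{empty}, almost surely $N\circ\theta^n=0$ for some $n$, so $u>0$.
By~\eqref{sandwich}, the sequence $(|N_{-n,0}|)$ increases from $0$ to $|N|$ by steps of
size at most one. Fix $k\geq0$, and let $\nu$ be the first $n$ with $|N_{-n,0}|=k$, so
that $\{\nu<+\infty\}=\{|N|\geq k\}$. The event $\{\nu=n\}$ depends only on
$\xi_{-n+1},\ldots,\xi_0$, and is thus independent of $N\circ\theta^{-n}$. If $\nu=n$
and $N\circ\theta^{-n}=0$, then $N=N_{-n,0}$ has exactly $k$ points. Summing over $n$
gives $\P(|N|=k)\geq u\,\P(|N|\geq k)$, that is,
$\P(|N|\geq k+1)\leq(1-u)\,\P(|N|\geq k)$.
\end{proof}

\end{document}
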